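\documentclass[11pt,oneside]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\x}{{\bf x}}
\newcommand{\z}{{\bf z}}
\newcommand{\e}{{\bf e}}
\newcommand{\one}{{\bf 1}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\st}[1]{\langle #1\rangle}

\title{The Price of Anarchy of\\[0.1cm] Multi-Buyer Sequential Multiunit Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequential auctions of $T$ identical items with complete information and concave valuation functions, after the iterated elimination of weakly dominated bids. With two buyers, the price of anarchy is known to be at least $1-1/e$. We show that, for every number $n\ge4$ of buyers, it is $\Theta(1/T)$. If every round must have the outcome of the natural ascending price procedure, the price of anarchy is still $O(\log T/T)$.
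\end{abstract}

\section{Introduction}
A \emph{sequential multiunit auction} sells $T$ identical items in $T$ consecutive single-item auctions. For two completely informed buyers with concave valuation functions, Ahunbay and Vetta~\cite{AV20} proved that the equilibrium attains at least a $1-1/e$ fraction of the optimal welfare. Without concavity, their guarantee falls to $1/T$. We ask what happens when there are more buyers, while the items stay identical, the valuations stay concave, and weakly dominated bids are still eliminated.

Our main result is that no constant guarantee survives. For every $n\ge4$, the price of anarchy is $\Theta(1/T)$, with constants independent of $n$ (Theorem~\ref{thm:main}). We also consider the most restrictive solution concept for this model, in which each round is decided by the \emph{dropout bids} of~\cite{PST12,NPV19}. Four buyers then still suffice to bring the efficiency down to $O(\log T/T)$ (Theorem~\ref{thm:dropout}). Our inefficient equilibria are equilibria under both the first-price and the second-price rule. To obtain them, we start from a single tie whose resolution changes the utility of one buyer. We turn this into a choice of equilibria on whose ranking three buyers agree, and then amplify the difference exponentially.

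Three questions remain open. We do not settle the case of exactly three buyers. We do not know whether the factor $\log T$ is necessary for dropout bids. Finally, our equilibria depend on the order in which earlier items were won, so they do not determine the price of anarchy of Markov equilibria.

\subsection{Related Work}
The two-buyer model is due to Gale and Stegeman~\cite{GS01}, who showed that the equilibrium utilities are unique and that prices never rise. The bound $1-1/e$ was stated by Bae et al.~\cite{BBB08}, proved under a no-overbidding restriction by Ahunbay et al.~\cite{ALV20}, and proved in general in~\cite{AV20}. Paes Leme et al.~\cite{PST12} extended the model to any number of buyers. Narayan et al.~\cite{NPV19} studied the dropout bids for identical items and found that prices can rise with three buyers.

The earlier examples of unbounded inefficiency that we know of use either non-identical items or dominated bids. For non-identical items, such examples were given for submodular buyers in~\cite{PST12}, and for additive and unit-demand buyers by Feldman et al.~\cite{FLS13}. For identical items, Hassidim and Mansour~\cite{HM15} obtained efficiency $\Theta(1/T)$ with two additive buyers. Their equilibrium relies on a threat to bid far above value even for the last item, and it disappears once dominated bids are eliminated.

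We borrow several ideas. As in~\cite{FLS13}, our high-value buyers leave items to a low-value buyer for fear of later competition. Using Pareto-ranked continuation equilibria as rewards and punishments goes back to Beno\^it and Krishna~\cite{BK85}. Part of Lemma~\ref{lem:D} adapts the declining price argument of~\cite{GS01}, and the easy lower bound of Theorem~\ref{thm:lower} is essentially an argument from~\cite{HM15}.

\subsection{Overview}
Section~\ref{sec:model} defines the auction and the two equilibrium concepts. Section~\ref{sec:family} introduces a family of auctions. There we construct a competitive equilibrium in every subgame, and much more profitable equilibria in certain short subgames. Section~\ref{sec:concave} combines these to prove the bound $\Theta(1/T)$. Section~\ref{sec:dropout} treats dropout bids.

\section{The Sequential Auction Model}\label{sec:model}
There are $n$ buyers and $T$ identical items. Buyer~$i$ has \emph{incremental value} $v_i(k)\ge0$ for a $k$th item. Throughout, the valuation functions are \emph{concave}, that is, $v_i(k)\ge v_i(k+1)$. A \emph{node} $\x=(x_1,\dots,x_n)$ records how many items each buyer has won, and $t=T-\sum_i x_i$ is the number of items left. When $\x$ is clear we write $v_i$ for $v_i(x_i+1)$.

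\subsection{Forward Utilities and Equilibria}
Equilibria are defined by backwards induction. If $t=0$, every \emph{forward utility} $u_i$ is zero. If $t\ge1$, an equilibrium at $\x$ consists of a \emph{continuation} equilibrium at each child $\x+\e_j$, together with a winner $i$ and a price $p\ge0$ for the current round. Write $u_l(\x+\e_j)$ for the forward utility of buyer~$l$ in the continuation at $\x+\e_j$. Then
\[
u_i(\x)=v_i-p+u_i(\x+\e_i),\qquad u_j(\x)=u_j(\x+\e_i)\quad\text{for } j\ne i .
\]
The most that buyer~$j$ would pay to take the item from buyer~$l$ is
\[
w_{jl}\ =\ v_j+u_j(\x+\e_j)-u_j(\x+\e_l).
\]

Consider the following \emph{ascending procedure}~\cite{PST12,NPV19}. All buyers are active at price $0$. An active buyer~$j$ is \emph{eligible} to leave at price $q$ if $w_{jl}\le q$ for every other active buyer~$l$. Eligible buyers leave one at a time, and the price rises only while nobody is eligible. The last active buyer wins at the current price. The \emph{dropout bid} $\beta_j$ is the price at which $j$ leaves or wins. It does not depend on the order in which eligible buyers leave, although the winner may. In the first-price auction for this round, the bids of buyer~$j$ that survive the iterated elimination of weakly dominated strategies are exactly those in $[0,\beta_j]$; see~\cite{PST12} and the formulation in~\cite{NPV19}.

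Accordingly, we call an equilibrium \emph{undominated} if, in every round of every subgame, the winner $i$ and the price $p$ satisfy:
\begin{itemize}
\item $p\le\beta_i$, and $w_{ji}\le p$ for every $j\ne i$;
\item if $p>0$, then some $j\ne i$ has $\beta_j\ge p$ and $w_{ij}\ge p$.
\end{itemize}
These are the outcomes of pure Nash equilibria of the first-price round that use only surviving bids. Indeed, let $i$ and $j$ bid $p$ and everyone else bid $0$, where $i$ wins the tie (the bid $p^+$ of~\cite{PST12}). The same bids form an equilibrium of the second-price round. Thus an undominated equilibrium is subgame perfect under either payment rule.

A \emph{dropout equilibrium} is one in which every round has the outcome of some run of the ascending procedure. Dropout equilibria are undominated. With two buyers, both notions give the equilibrium of~\cite{GS01,AV20}. With more buyers, the forward utilities are no longer unique.

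\medskip
\noindent\textbf{Example 1.} Let $T=4$. Buyer~1 values every item at $2$. Buyers 2 and 3 value a first item at $1$ and further items at $0$. If buyer~1 wins the first round, it goes on to win the other three at price $1$, and the forward utilities are $(3,0,0)$. If buyer~3 wins the first round, then buyer~2 wins the next one and all later prices are $0$, so the forward utilities are $(4,1,0)$. Hence $w_{12}=w_{13}=w_{21}=w_{31}=1$ and $w_{23}=w_{32}=0$. All three buyers become eligible at price $1$. Buyer~2 obtains utility $0$ if buyer~1 leaves last, but utility $1$ if buyer~3 leaves last.
\medskip

We will verify dropout equilibria with the next lemma. An ordering of the buyers is a \emph{$p$-ordering} if $w_{jl}\le p$ whenever $j$ precedes $l$. Two buyers $j,l$ \emph{support} $p$ if $w_{jl}\ge p$ and $w_{lj}\ge p$. In that case no run of the procedure ends below $p$.

\begin{lemma}\label{lem:order}
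Given $p\ge0$ and a $p$-ordering, run the procedure so that the earliest eligible buyer always leaves first. Then the final price is at most $p$. Moreover:
\begin{enumerate}
\item[(a)] If the last buyer $i$ of the ordering has $w_{ij}\ge p$ for all $j\ne i$, then $i$ wins.
\item[(b)] If $j,l$ support $p$, then the price is $p$. The winner is the latest of the buyers who are active when the price reaches $p$. These include $j$, $l$ and every buyer $h$ with $w_{hj}\ge p$.
\end{enumerate}
\end{lemma}
\begin{proof}
At price $p$ the earliest active buyer is always eligible, so the remaining buyers leave in order. Below $p$, a buyer $h$ is not eligible while some $j$ with $w_{hj}\ge p$ is active.
\end{proof}

\begin{lemma}\label{lem:nonneg}
Forward utilities are non-negative in every undominated equilibrium.
\end{lemma}
\begin{proof}
Use induction on $t$. A loser receives a continuation utility. The winner $i$ receives at least $u_i(\x+\e_i)$ if $p=0$, and at least $u_i(\x+\e_j)$ for some $j\ne i$ if $p>0$.
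\end{proof}

\subsection{Social Welfare and Efficiency}
The \emph{social welfare} of an allocation is the sum of the incremental values of the items allocated, and $\opt$ is its maximum. The \emph{efficiency} of an equilibrium is its welfare divided by $\opt$, or $1$ if $\opt=0$. As in~\cite{AV20}, the \emph{price of anarchy} is the infimum of the efficiency, here over all concave instances with $n$ buyers and $T$ items and all their undominated equilibria.

\section{A Family of Auctions}\label{sec:family}
Fix $\theta\ge1$ and a positive integer $Y$. Set
\[
N=6\lceil\log_2(3\theta)\rceil+51,\quad K=N+1,\quad a=2N+4,\quad H=a^2,\quad \gamma=\frac{3a}{2a+1},\quad \Delta=\gamma-1 .
\]
Thus $a$ is even, $a=O(\log 2\theta)$ and $1/3\le\Delta<1/2$. The incremental values of the first three buyers are $\theta$ \emph{plus} the following sequences:
\[
\text{buyer 1: }\ \underbrace{a,\dots,a}_{Y},0,0,\dots\qquad
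\text{buyer 2: }\ \underbrace{a,\dots,a}_{K},\gamma,1,1,0,\dots\qquad
\text{buyer 3: }\ \underbrace{H,\dots,H}_{K},1,0,\dots
\]
Buyer~4 values every item at $1/T$, and any further buyers value every item at $0$. We call buyers $4,\dots,n$ \emph{outsiders}. All these valuation functions are concave.

In this section we \emph{normalize} by subtracting $\theta$ from all values and prices. This lowers each $w_{jl}$ by $\theta$ and leaves the forward utilities unchanged. Lemma~\ref{lem:order} then applies to every $p\ge-\theta$. Every equilibrium in this section is a dropout equilibrium in which no outsider ever wins. So an outsider $j$ has $w_{jl}=v_j\le1-\theta$ for all $l$. We put the outsiders at the front of every ordering and do not list them.

For $i\le3$, let $y_i$ be the number of positive values left in the sequence of buyer~$i$. The buyer is \emph{sated} if $y_i=0$. A subgame is determined by its \emph{state} $(y_1,y_2,y_3;t)$, whose \emph{excess} is $\xi=y_1+y_2+y_3-t$. The excess is unchanged when an unsated buyer $i\le3$ wins, and it rises by one when anybody else wins.

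\subsection{A Competitive Equilibrium}
We first construct the equilibrium that will serve as a punishment. Suppose that $\xi\ge2$, $t\ge1$ and $y_3\le1$. Then the two \emph{rivals} are buyers 1 and 2, unless $y_3=1$ and one of them is sated, in which case buyer~3 replaces the sated one. (If $y_3=1$ they cannot both be sated, because $\xi\ge2$.) For rivals $i,j$, we call $w_{ij}$ the \emph{bid} of $i$.

\begin{lemma}\label{lem:D}
At every state $\x$ there is a dropout equilibrium $D(\x)$, with continuations $D(\x+\e_j)$, whose price $p(\x)$ is non-negative. When $\xi\ge2$, it has the following properties.
\begin{enumerate}
\item[(a)] If $y_3\le1$, then a rival with the higher bid wins and pays the lower bid. Consequently, for rivals $i,j$,
\begin{equation}\label{eq:rival}
u_i(\x)\ =\ v_i-p(\x)+u_i(\x+\e_i)\ \ge\ u_i(\x+\e_j).
\end{equation}
\item[(b)] Let $y_3\ge2$ and $s=t-y_3+1$. If $s\le0$, then buyer~3 wins every remaining item at price $\max(v_1,v_2)$. If $s\ge1$, then $p$, $u_1$ and $u_2$ are the same as at the state $(y_1,y_2,1;s)$.
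\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $t$. Later prices are non-negative, so a sated buyer has zero utility in every continuation. Hence it has $w_{jl}=0$ for all $l$. Unless it is a rival, we put it just after the outsiders in each ordering.

\medskip
\noindent\emph{Case 1: $\xi\ge2$ and $y_3\le1$.}
For rivals $i,j$ and $t\ge2$, we claim that
\begin{equation}\label{eq:decline}
w_{ij}\ \ge\ p(\x+\e_j).
\end{equation}
Buyer $i$ is a rival at $\x+\e_j$, so $u_i(\x+\e_j)=v_i-p(\x+\e_j)+u_i(\x+\e_i+\e_j)$. At $\x+\e_i$, either the rivals are unchanged or $i$ is sated. In both cases $u_i(\x+\e_i)\ge u_i(\x+\e_i+\e_j)$. This proves~(\ref{eq:decline}). It follows that bids are non-negative and that prices never rise along a path on which (a) holds.

Next, for $l\in\{1,2\}$, let $g_l$ be $t$ minus the sum of the other two numbers $y_h$. Let $G_l$ be the sum of the next $\max(g_l,0)$ values of buyer~$l$. Neither changes when another unsated buyer $h\le3$ wins. At the states of this case already treated we have $u_l\ge G_l$. This is trivial if $l$ is sated. Otherwise, apply the inequality in~(\ref{eq:rival}) repeatedly until the other two buyers are sated; from then on all prices are $0$.

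Now label the rivals so that $w_{ij}\ge w_{ji}=:p$. They support $p$, so by Lemma~\ref{lem:order} we need only a $p$-ordering that ends in a rival with the higher bid. If the third buyer is sated, take $(j,i)$. Otherwise the third buyer is buyer~3, and $w_{3l}\le1$ for all $l$. If $p\ge1$, take $(3,j,i)$.

Suppose $p<1$. Consider the path on which $i$ wins at price $p$ and play then follows $D$. All its prices are at most $p$. The last price is the smaller of the values of the two rivals, and positive values are at least $1$. So, before the last round, buyer~3 and one of buyers $1,2$ are sated. In particular, buyer~3 buys its item at a price of at most $p$, which gives $w_{3i}\le p$. The remaining buyer $l\in\{1,2\}$ wins at most $g_l$ items on this path, so its utility is at most $G_l$. There are two possibilities.
\begin{itemize}
\item If $l=j$, then $u_j(\x+\e_i)\le G_j\le u_j(\x+\e_3)$. So $w_{j3}\le w_{ji}=p$, and $(j,3,i)$ is a $p$-ordering.
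\item If $l=i$, then $v_i-p+u_i(\x+\e_i)\le G_i\le\min\{u_i(\x+\e_j),u_i(\x+\e_3)\}$. So $w_{ij}\le p$ and $w_{i3}\le p$. The bids tie, so the argument above also gives $w_{3j}\le p$. Thus $(i,3,j)$ is a $p$-ordering.
\end{itemize}

\noindent\emph{Case 2: $\xi\ge2$ and $y_3\ge2$.}
If $s\le0$, then $t\le K$ and buyer~3 values every remaining item at $H$. Buyers 1 and 2 have zero utility in every continuation, while $w_{3j}\ge H-a(t-1)\ge a$. Lemma~\ref{lem:order}(b) applies with the ordering $(1,2,3)$ and $p=\max(v_1,v_2)$.

Let $s\ge1$ and $\z=(y_1,y_2,1;s)$. By induction, buyers 1 and 2 have the same utilities at $\x+\e_3$ as at $\z$. For $j\le2$, they have the same utilities at $\x+\e_j$ as at $\z+\e_j$. So~(\ref{eq:rival}) gives $w_{j3}=p(\z)$ for each unsated $j\le2$.

If buyers 1 and 2 are both unsated, then $w_{12}$ and $w_{21}$ are their bids at $\z$. Order the lower bidder first, the higher bidder second and buyer~3 last. This is a $p(\z)$-ordering, so buyer~3 or the higher bidder wins at price $p(\z)$. Either way, $u_1$ and $u_2$ are as at $\z$.

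Otherwise exactly one buyer $r\le2$ is unsated. We show that buyer~3 wins at price $p(\z)$, so that inductively
\[
u_3(\x)=(y_3-1)H+1-y_3\,p(\z).
\]
This formula holds for $y_3=1$ by~(\ref{eq:rival}). It suffices to prove $w_{3r}\ge p(\z)$. If $s\ge2$, the bid of buyer~3 at $\z$ is $1-u_3(\z+\e_r)=p(\z+\e_r)$, so $p(\z+\e_r)\ge p(\z)$. Hence $w_{3r}=y_3\,p(\z+\e_r)-(y_3-1)p(\z)\ge p(\z)$. If $s=1$, then $p(\z)=1$ and $y_r=\xi\ge2$. So $u_3(\x+\e_r)\le(y_3-1)(H-1)$, which gives $w_{3r}\ge1$.

\medskip
\noindent\emph{Case 3: $\xi\le1$.}
Let $\delta_i$ be the sum of all remaining values of buyer $i\le3$, minus $u_i$. For unsated $j,l$ we have $w_{jl}=\delta_j(\x+\e_l)-\delta_j(\x+\e_j)$. A round at price $p$ adds $p$ to the $\delta$ of the winner. We show that $\delta=(0,0,0)$ if $\xi\le0$. If $\xi=1$ and $m=\max(y_2,y_3)$, we show that
\begin{equation}\label{eq:delta}
\delta_1=\min\{a,\max\{0,\,y_1-a(m-1)\}\},\qquad
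\delta_j=\begin{cases}1&\text{if } y_j=m\ge1\text{ and } y_1\le am\\ 0&\text{otherwise}\end{cases}\quad(j=2,3).
\end{equation}
These formulas hold when $t=0$.

Suppose that at most one buyer is unsated. Let $i$ be that buyer, or buyer~1 if there is none. By induction, $v_i+u_i(\x+\e_i)$ is the sum of its next $t$ values, so $w_{ij}\ge0$ for all $j$. Thus $i$ wins at price $0$, in agreement with the formulas.

Now suppose that at least two buyers are unsated. If $\xi\le0$, then $w_{jl}=0$ for unsated $j,l$, and one of them wins at price $0$. If $\xi=1$, we may assume $y_2=m\ge1$, because~(\ref{eq:delta}) is symmetric in buyers 2 and 3. Substituting~(\ref{eq:delta}) at the children gives the table below. Entries that involve a sated buyer are to be omitted.
\begin{center}
\begin{tabular}{l|l|c|c}
state & willingness to pay & ordering & $p$\\ \hline
$y_1>am$ & $w_{12}=w_{13}=w_{32}=0,\ \ w_{21}\ge0$ & $1,3,2$ & $0$\\
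$y_1\le am,\ \ y_3=m$ & $w_{12}=w_{13}\le1,\ \ w_{23}=w_{32}=1$ & $1,3,2$ & $1$\\
$a(m-1)<y_1\le am,\ \ y_3<m$ & $w_{31}=w_{32}=0,\ \ w_{21}=1,\ \ w_{12}\ge1$ & $3,2,1$ & $1$\\
$y_1\le a(m-1),\ \ y_3<m$ & $w_{21}=w_{23}=w_{13}=0,\ \ w_{12},w_{32}\ge0$ & $2,1,3$ & $0$
\end{tabular}
\end{center}
In each row, the last unsated buyer and one other buyer support $p$, so the last unsated buyer wins at price $p$. The resulting vectors $\delta$ are $(a,0,0)$, $(\delta_1(\x+\e_2),1,1)$, $(y_1-a(m-1),1,0)$ and $(0,1,0)$, respectively. These agree with~(\ref{eq:delta}).
\end{proof}

\subsection{Two Pareto-Ranked Equilibria}
For the rest of this section we assume that buyer~1 is \emph{long}, meaning $y_1\ge t+2$. Then $\xi\ge2$, and buyer~1 stays long and values every remaining item at $a$. We write such a state as $\st{y_2,y_3;t}$. Define the \emph{loss} of buyer~1 to be $L=at-u_1$, so that
\[
w_{1j}=a+L(\x+\e_j)-L(\x+\e_1).
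\]
Any continuation that we do not specify is $D$.

Induction on $t$ with Lemma~\ref{lem:D}(a) gives the following values in $D$, where $r$ is the rival of buyer~1.
\begin{center}
\begin{tabular}{l|c|c}
state & $L$ & $u_r$\\ \hline
$\st{1,0;t}$ or $\st{0,1;t}$ & $\min(t,a)$ & $0$ if $t\le a$, else $1$\\
$\st{1,1;t}$ & $\min(t,2a)$ & $0$ if $t\le2a$, else $1$\\
$\st{2,1;t}$ with $t\le5a/2$ & $\max(t,2t-2a-1)$ & $0$
\end{tabular}
\end{center}
Indeed, in the first row $w_{1r}=\max(0,a-t+1)$, and $w_{r1}=1$ for $t\le a+1$. In the second row $w_{12}=\min\{a,\max(0,2a-t+1)\}$, and $w_{21}=1$ for $t\le2a+1$. In the third row $(w_{12},w_{21})$ equals $(a,1)$ for $t\le2a+1$ and $(5a-2t+3,2)$ afterwards. In particular, buyer~1 wins every item from $\st{1,1;t}$ if $t<2a$, and from $\st{2,1;t}$ if $t\le 5a/2$. So $u_3=0$ at those states.

The tie of Example~1 occurs at $\st{1,1;2a}$. Resolving it differently makes buyer~2 raise its bid one round sooner.

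\begin{claim}\label{cl:E}
For $t\le5a/2$, there is an equilibrium $E$ at $\st{2,1;t}$ with $u_2=0$ and $L=\max(t,2t-2a)$.
\end{claim}
\begin{proof}
At $\st{1,1;2a}$ we have $w_{21}=w_{13}=w_{31}=1$ and $w_{23}=0$. With the ordering $(2,1,3)$, buyer~3 wins at price $1$, which gives $L=2a$ and $u_2=1$. Together with the table, this provides an equilibrium at $\st{1,1;t}$ with $L=2a$ and $u_2=1$ for every $t\ge2a$.

For $t\le2a$, let $E=D$. For $t>2a$, continue with $E$ if buyer~1 wins, and with the equilibrium just found if buyer~2 wins. Then $w_{21}=2$, $w_{12}=5a-2t+2\ge2$ and $w_{3l}\le1$ for all $l$. With the ordering $(3,2,1)$, buyer~1 wins at price $2$.
\end{proof}

For $0\le q_2,q_3\le K$ and $1\le s\le5a/2$, define the \emph{window state}
\[
[q_2,q_3,s]\ =\ \st{q_2+3,\ q_3+1;\ s+q_2+q_3}.
\]
Here buyer~2 has $q_2$ values $a$ left and buyer~3 has $q_3$ values $H$ left. A win by buyer~1 or by an outsider lowers $s$ by one. A win by a buyer $j\in\{2,3\}$ with $q_j\ge1$ lowers only $q_j$.

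\begin{lemma}\label{lem:P}
At every window state there is an equilibrium $P$ with
\[
(u_1,u_2,u_3)=\big((a-\gamma)s,\ (a-\gamma)q_2,\ (H-\gamma)q_3\big).
\]
\end{lemma}
\begin{proof}
We use induction on $t$, and continue with $P$ at every child that is a window state.

First let $q_2=q_3=0$, so that $t=s$. If buyer~2 wins, continue with $E$. Then $w_{21}=\gamma$ and $w_{3l}\le1$. Moreover $w_{12}\ge\gamma$ is equivalent to
\[
a+\max(t-1,\ 2t-2-2a)\ \ge\ \gamma t .
\]
This holds with equality at $t=2a+1$. It holds for all other $t$ because $1<\gamma<2$. With the ordering $(3,2,1)$, buyer~1 wins at price $\gamma$.

Now let $q_2+q_3\ge1$. If $s=1$, then the child $\x+\e_1$ has only $q_2+q_3$ items left. By Lemma~\ref{lem:D}, all prices on the path of $D$ from that child equal $a$. So there $u_1=u_2=0$ and $u_3\le(H-a)q_3$. Therefore, for all $s\ge1$ and each $j$ with $q_j\ge1$, we have $w_{1j}=\gamma$ and $w_{j1}\ge\gamma$. There are three cases.
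\begin{itemize}
\item If $q_3=0$, then $w_{3l}\le1$. Use the ordering $(3,1,2)$.
\item If $q_2=0$, then $u_2(\x+\e_2)=0$ by Lemma~\ref{lem:D}(b) and the table. So $w_{21}=w_{23}=\gamma$. Use the ordering $(2,1,3)$.
\item If $q_2,q_3\ge1$, then $w_{23}=\gamma$. Use the ordering $(1,2,3)$.
\end{itemize}
In each case the last buyer wins at price $\gamma$, which gives the stated utilities.
\end{proof}

The \emph{surplus} of an equilibrium at a window state is its vector $(u_1,u_2,u_3)$ minus that of $P$.

\begin{lemma}\label{lem:R}
At $[q_2,q_3,2a+2]$ there is an equilibrium $R$ with surplus $\Delta\cdot(1,\ q_2+1,\ q_3)$.
\end{lemma}
\begin{proof}
We use induction on $q_2+q_3$. Continue with $P$ if buyer~1 wins, and with $R$ if a buyer $j$ with $q_j\ge1$ wins.

We have $w_{1j}=\gamma-\Delta=1$ whenever $q_j\ge1$. If $q_2=0$, then a win by buyer~2 leads to $D$, where $u_1$ and $u_2$ are as at $\st{2,1;2a+1}$. Then $u_2(\x+\e_2)=0$, and again
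\[
w_{12}=a+(a-\gamma)(2a+1)-(a-1)(2a+1)=1 .
\]
Direct substitution also gives $w_{21}\ge1$ and, when $q_3\ge1$, gives $w_{31}\ge1$ and $w_{23}=1$.

If $q_3\ge1$, use the ordering $(1,2,3)$. If $q_3=0$, then $w_{3l}\le1$, and we use $(3,1,2)$. The last buyer wins at price $1=\gamma-\Delta$. For $q_2+q_3\ge1$, this adds $\Delta$ to the surplus of the winner, as required. For $q_2=q_3=0$, we obtain $u_2=\Delta$, $u_3=0$ and $L=3a+1$, while $P$ has $L=3a+\gamma$. So the surplus is $(\Delta,\Delta,0)$.
\end{proof}

\subsection{Amplifying the Surplus}
Take a window state with $q_2,q_3\ge1$ and $s\ge2$. Suppose that the continuation after a win by $l\le3$ has surplus $r^l\ge0$, and that the continuation after a win by an outsider $o$ is $P$. For distinct $j,l\le3$, Lemma~\ref{lem:P} gives
\begin{equation}\label{eq:surplus}
w_{jl}=\gamma+r^j_j-r^l_j,\qquad w_{jo}\ge\gamma .
\end{equation}
If buyer $i\le3$ wins at price $p$, the resulting surplus is $r^i+(\gamma-p)\e_i$.

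\begin{claim}\label{cl:carry}
Let $r\ge0$ be the surplus of an equilibrium at a window state with $q_2,q_3\ge1$ and $s\ge2$. Then $r$ is the surplus of an equilibrium at every coordinatewise larger window state.
\end{claim}
\begin{proof}
Increase one coordinate by one, so that a win by some buyer $i\le3$ leads back to the old state. Use the given equilibrium there and $P$ at all other children. Let $j,l\le3$ be the other two buyers. By~(\ref{eq:surplus}), $(j,l,i)$ is a $\gamma$-ordering, $j$ and $l$ support $\gamma$, and $w_{ij}\ge\gamma$. So $i$ wins at price $\gamma$.
\end{proof}

For $2\le m\le N$, say that a vector $r\ge0$ has \emph{depth} $m$ if it is the surplus of an equilibrium at every window state with $q_2,q_3\ge m$ and $s\ge2a+m$. Let $\one=(1,1,1)$.

\begin{claim}\label{cl:discount}
Let $0<d\le\theta$, and let $\sigma\ge\mu\ge d\one$ have depth $m<N$. Let $i,l\le3$ be distinct, with $\sigma_l\ge\mu_l+d$. Then $\sigma+d'\e_i$ has depth $m+1$ for some $d'\ge d$.
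\end{claim}
\begin{proof}
Let $j\le3$ be the remaining buyer. At $[m+1,m+1,2a+m+1]$, continue with surplus $\sigma$ if $i$ wins, with surplus $\mu$ if $l$ wins, and with $P$ otherwise. By~(\ref{eq:surplus}), each of $w_{jl}$, $w_{ji}$ and $w_{li}$ is at most $\gamma-d$. The outsiders have values at most $1-\theta\le\gamma-d$. So $(j,l,i)$ is a $(\gamma-d)$-ordering. Also $w_{ih}\ge\gamma$ for every $h\ne i$. By Lemma~\ref{lem:order}(a), buyer~$i$ wins at a price of at most $\gamma-d$. Now apply Claim~\ref{cl:carry}.
\end{proof}

\begin{theorem}\label{thm:chain}
There are vectors $\rho^1,\rho^2,\rho^3,\rho^4$ of depth $N$ such that $\rho^1\ge4\theta\one$ and $\rho^{j+1}\ge\rho^j+4\theta\one$ for $j=1,2,3$.
\end{theorem}
\begin{proof}
Call $(\mu,\tau)$ a \emph{$d$-pair} if $\mu\ge d\one$ and $\tau\ge\mu+d\one$. By Lemma~\ref{lem:R} and Claim~\ref{cl:carry}, the vectors $\Delta(1,2,1)$ and $\Delta(1,3,2)$ have depth $2$. Applying Claim~\ref{cl:discount} with $i=1$, $l=3$ and $d=\Delta$ gives a $\Delta$-pair of depth $3$.

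Let $(\mu,\tau)$ be a $d$-pair with $d\le\theta$. Three applications of Claim~\ref{cl:discount}, one for each $i$, raise any $\sigma\ge\tau$ by at least $d\one$. Six applications therefore turn $\tau$ into some $\tau'\ge\tau+2d\one$, and $(\tau,\tau')$ is a $2d$-pair. Since $\Delta\ge1/3$, we reach a $\theta$-pair of depth $3+6\lceil\log_2(3\theta)\rceil$. From then on, twelve applications raise a vector by at least $4\theta\one$. Doing this four times gives the four vectors, at depth $N$.
\end{proof}

\section{The Price of Anarchy with Concave Valuation Functions}\label{sec:concave}
We give the lower bound first and then the matching upper bound. From now on, values and prices are not normalized unless we say so.

\begin{theorem}\label{thm:lower}
With any number of buyers, every undominated equilibrium has efficiency at least $1/T$.
\end{theorem}
\begin{proof}
Let buyer~$j$ maximize $v_j(1)$, so that $\opt\le Tv_j(1)$ by concavity. Let $p$ be the first price. Either $j$ wins the first round, or the winner $i$ has $w_{ji}\le p$. In both cases the utility of $j$ is at least $v_j(1)-p$, by Lemma~\ref{lem:nonneg}. The welfare equals the sum of the utilities plus the revenue, so it is at least $v_j(1)$.
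\end{proof}

For the auctions of Section~\ref{sec:family}, set $t_0=2a+3K$. Let $\x^t$ be the node at which $t$ items are left and buyer~4 has won all the earlier ones. If $Y\ge t_0+2$, then $\x^{t_0}$ is the window state $[K,K,2a+K]$. By Theorem~\ref{thm:chain} it has a dropout equilibrium, which we call $Q$, with $u_j\ge\rho^4_j$ for all $j\le3$.

Suppose that $H\le\theta$ and that buyer~4 wins the first $T-t_0$ items. Those items contribute at most $1$ to the welfare, and each later item contributes at most $2\theta$. On the other hand, $\opt\ge\theta T$. Thus the efficiency is at most
\begin{equation}\label{eq:eff}
(2t_0+1)/T .
\end{equation}

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that, for all $n\ge4$ and all $T$, some auction with concave valuation functions has an undominated equilibrium of efficiency at most $C/T$.
\end{theorem}
\begin{proof}
Since $a=O(\log2\theta)$, we can fix a constant $\theta$ with $\theta\ge a^3$. Take $Y=t_0+2$. Then $t_0$ is a constant, and we may assume $T>t_0$.

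The normalized prices in $D$ are non-negative. So, at every state, the utility of a buyer $j\le3$ in $D$ is at most the sum of its normalized values. This is at most $\max(aY,\,aK+4,\,HK+1)\le a^3\le\theta$, however many items are left.

We construct equilibria at $\x^t$, for $t=t_0,\dots,T$, in which $u_j\ge4\theta$ for all $j\le3$. Use $Q$ at $\x^{t_0}$. At $\x^{t+1}$, continue with the equilibrium at $\x^t$ if buyer~4 wins, and with $D$ otherwise. For $j\le3$,
\[
w_{j4}\ \le\ (\theta+H)+\theta-4\theta\ <\ 0 ,
\]
and $w_{j4}=0$ for $j\ge5$. Buyer~4 strictly prefers to win, since $w_{4j}\ge1/T$ for all $j\ne 4$. Hence it is an undominated outcome for buyer~4 to win at price $0$. This leaves $u_1,u_2,u_3$ unchanged and completes the induction. Buyer~4 wins the first $T-t_0$ items, so~(\ref{eq:eff}) gives the result.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\ge4$, the price of anarchy of $n$-buyer sequential multiunit auctions with concave valuation functions is $\Theta(1/T)$.\qed
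\end{theorem}

\section{The Price of Anarchy of Dropout Equilibria}\label{sec:dropout}
The first $T-t_0$ rounds above are not decided by the ascending procedure. Buyers 1, 2 and 3 each prefer a win by buyer~4, but they would stay in to bid against one another. We now remove this incentive by using all four vectors of Theorem~\ref{thm:chain}.

Take $\theta=T^3$ and $Y=T+2$. Then buyer~1 is long at every node, and $a$ and $t_0$ are $O(\log T)$. Assume that $T$ is large enough that $2H\le T$ and $t_0<T$.

\begin{claim}\label{cl:long}
For $j\le3$ and $t_0\le t<T$, there is a dropout equilibrium $F^j_t$ at $\x^{t+1}+\e_j$ in which the outsiders have zero utility and $|u_i-\rho^j_i|\le\theta$ for all $i\le3$.
\end{claim}
\begin{proof}
We use normalized values and set $M=HT$. Utilities in $D$ and in $P$ lie in $[0,Ht]$ when $t$ items are left. We prove by induction on $t$ that
\[
|u_i-\rho^j_i|\ \le\ 2M(t-t_0+1).
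\]
This suffices, because $2MT\le\theta$.

For $t=t_0$, the node is a window state with $q_2,q_3\ge N$ and $2a+N\le s\le2a+N+2=5a/2$. Take an equilibrium with surplus $\rho^j$.

For $t>t_0$, a win by buyer~1 leads to a subgame identical to the one at $\x^t+\e_j$. Continue with $F^j_{t-1}$ there, and with $D$ at all other children. Then $w_{2l}\le M$ and $w_{3l}\le M$ for all $l$, while $w_{1l}\ge3\theta-M\ge M$ for all $l$. So $(2,3,1)$ is an $M$-ordering, and by Lemma~\ref{lem:order}(a) buyer~1 wins at a price of at most $M$. Buyers 2 and 3 support $-M$, so the price is at least $-M$. Thus $u_1$ changes by at most $M+a\le2M$, and $u_2,u_3$ do not change.
\end{proof}

\begin{theorem}\label{thm:dropout}
For every $n\ge4$, the infimum of the efficiency of dropout equilibria, over auctions with concave valuation functions, is at least $1/T$ and at most $O(\log T/T)$.
\end{theorem}
\begin{proof}
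The lower bound is Theorem~\ref{thm:lower}. For the upper bound, we construct dropout equilibria at $\x^t$, for $t=t_0,\dots,T$, in which $u_j\ge\rho^4_j$ for all $j\le3$.

Use $Q$ at $\x^{t_0}$. At $\x^{t+1}$, continue with $F^j_t$ if a buyer $j\le3$ wins, with the equilibrium at $\x^t$ if buyer~4 wins, and with $D$ otherwise. For $1\le j<l\le4$, Claim~\ref{cl:long} and Theorem~\ref{thm:chain} give
\[
w_{jl}\ \le\ (\theta+H)+(\rho^j_j+\theta)-(\rho^l_j-\theta)\ \le\ H-\theta\ \le\ 0 .
\]
Every buyer $j\ge5$ has $w_{jl}=0$ for all $l$. Hence $(5,\dots,n,1,2,3,4)$ is a $0$-ordering. Since $w_{4j}>0$ for all $j\ne4$, Lemma~\ref{lem:order}(a) shows that buyer~4 wins at price $0$. This leaves $u_1,u_2,u_3$ unchanged and completes the induction.

Buyer~4 wins the first $T-t_0$ items. By~(\ref{eq:eff}), the efficiency is at most $(2t_0+1)/T=O(\log T/T)$.
\end{proof}

\end{document}
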